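\documentclass{article}
\usepackage{natbib}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\W}{\mathbf W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}[1]{\mathbf 1_{#1}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Exact Risk of Optimal Decision Trees in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
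We determine the limiting risk of globally optimal decision trees when the
number $d$ of features grows with the sample size $n$, however slowly, and
$\log d=o(n)$. The features are continuous and weakly dependent, the response
is bounded, and its conditional law is arbitrary. We show that a tree with
$\kappa n/\log d$ leaves can exhibit a law $\pi$ on the sample and a law $\nu$
on new data \emph{if and only if} $\KL(\pi\|\nu)\le\kappa$. Consequently, the
training error of an optimal tree converges to Shannon's conditional
distortion-rate function, and its test error is described by the same
variational problem. In classification, the smallest tree that interpolates
the sample has $(H(Y\mid\X)+o(1))\,n/\log d$ leaves, and its error converges to
the Cover--Hart risk of the nearest neighbor rule. We also find the critical
penalty per leaf below which overfitting occurs.
\end{abstract}

\noindent\textbf{\textit{Keywords: }}Optimal decision trees, Occam's razor,
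Interpolation, Rate-distortion theory, Minimal penalty.

\section{Introduction}

Let $(\X,Y)$ be a random pair with unknown law $\Q$, where
$\X=(X^1,X^2,\dots)\in[0,1]^{\mathbb N}$ is a sequence of features and $Y$
belongs to a compact set $\Y\subset\mathbb R$. Predictions are taken in a
compact set $\A\subset\mathbb R$ and are scored by a continuous loss
$\ell:\Y\times\A\to[0,\infty)$. The two main cases are classification, where
$\Y=\A$ is finite and $\ell(y,a)=\ind{y\ne a}$, and regression, where
$\Y=\A=[-M,M]$ and $\ell(y,a)=(y-a)^2$.

We are given independent copies $(\X_1,Y_1),\dots,(\X_n,Y_n)$ of $(\X,Y)$, of
which only the first $d=d_n$ features may be used. Our hypotheses are the
following.
\begin{itemize}
\item[(H1)] $d\to\infty$ and $\log d=o(n)$.
\item[(H2)] For every $s\ge1$ there are sets $J_d\subseteq\{s+1,\dots,d\}$ with
$\log\#J_d\sim\log d$ such that each $X^j$, $j\in J_d$, has a continuous
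distribution function, and the total variation distance between
\[
\mathrm{Law}\big((X^j)_{j\le s},(X^j)_{j\in J_d}\big)
\quad\text{and}\quad
\mathrm{Law}\big((X^j)_{j\le s}\big)\otimes\bigotimes_{j\in J_d}\mathrm{Law}(X^j)
\]
is $o(1/\log d)$.
\end{itemize}
Independent continuous features satisfy (H2), and so do the usual
autoregressive designs (Remark~\ref{rem:design}). Nothing is assumed about the
law of $Y$ given $\X$. Logarithms are natural.

A \emph{tree} $T$ splits the feature space recursively by tests $x^j\le t$ with
$j\le d$, and attaches an element of $\A$ to each of its $|T|$ leaves. Its risk
and its empirical risk are
\[
L(T):=\int\ell(y,T(\x))\,\Q(d\x,dy),\qquad
L_n(T):=\frac1n\sum_{i=1}^n\ell(Y_i,T(\X_i)).
\]
We study the \emph{constrained} and the \emph{penalized} optimal trees
\begin{align}
T_n&\in\operatorname*{arg\,min}\{L_n(T):|T|\le k_n\},\label{eq:con}\\
T_n&\in\operatorname*{arg\,min}\{nL_n(T)+\alpha_n|T|\},\label{eq:pen}
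\end{align}
and, in classification, the \emph{smallest interpolating} tree
\begin{equation}\label{eq:small}
T_n\in\operatorname*{arg\,min}\{|T|:L_n(T)=0\}.
\end{equation}
Any measurable choice of minimizer is allowed. In particular, the thresholds
may be placed anywhere between the observations. Our goal is to compute the
limits of $|T_n|$ (suitably normalized), $L_n(T_n)$ and $L(T_n)$, including when
$T_n$ overfits.

\subsection{Optimal decision trees}

Criterion \eqref{eq:pen} is the cost-complexity criterion of \citet{CART}, who
minimize it over the subtrees of a greedily grown tree. Global minimization has
since become a practical method for problems of moderate size
\citep{Bertsimas17,Lin20}. Its statistical theory consists of oracle
inequalities, proved by \citet{Chatterjee21} on a lattice and by \citet{Xu26}
for random designs. In regression, the bounds of \citet{Xu26} contain an
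estimation term of order $k\log(nd)/n$ for trees with $k$ leaves, and require a
penalty of order at least $\log(nd)$. The bounds on the growth function due to
\citet{Leboeuf20} give a Vapnik--Chervonenkis dimension $O(k\log(kd))$.

These are upper bounds with unspecified constants. They give rates of
convergence for small trees. They do not say at which size or penalty a tree
starts to overfit, nor what its risk is from then on. We will see that the
critical size is of order $n/\log d$, a scale at which these bounds no longer
tend to zero.

\subsection{Occam's razor and interpolation}

Preferring the smallest tree that fits the data is one of the oldest principles
of machine learning \citep{Quinlan86}. It is justified for noiseless labels by
\citet{Blumer87}, although \citet{Murphy94} observed in experiments that
slightly larger trees can be more accurate. With noisy labels, an interpolating
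rule may be consistent, useless, or in between, in which case its overfitting
is called \emph{tempered} \citep{Mallinar22}. The classical tempered rule is
the nearest neighbor rule. Its error converges to
\begin{equation}\label{eq:NN}
L_{\mathrm{NN}}:=1-\E\sum_{y}p_y(\X)^2,\qquad p_y(\x):=\Pr(Y=y\mid\X=\x),
\end{equation}
by the theorem of \citet{Cover67}.

The work closest to ours is that of \citet{Manoj23}. They prove that the
shortest interpolating \emph{program} in a universal language has limiting
error $2p(1-p)$ when binary labels are flipped with constant probability $p$.
\citet{Harel24} obtain tempered bounds for minimal networks with binary
weights. \citet{Zhu25} compute the limiting error of penalized description
length rules for the worst prior, and present it as a baseline for the study of
specific model classes. For decision trees we know of no exact result on any of
the estimators \eqref{eq:con}--\eqref{eq:small}.

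We solve this problem under (H1) and (H2). The reason for the answer is that a
split carries $\log d$ nats of information through the choice of its feature,
and a negligible amount through its threshold. The main step is to show that a
tree can use all of this information, with no loss in the constant, to achieve
any prescribed behavior on and off the sample.

Two ideas come from earlier work. The observation that a predictor of minimal
description length has no information left to bias its behavior off the sample
is used by \citet{Manoj23}. It is a relative of the fact that the empirical law
of a good source code approaches an optimal test channel \citep{Weissman05}.
Sparse linear regression is known to attain the Gaussian rate-distortion
function \citep{Venkataramanan14}. \citet{Tan22} also relate trees to
rate-distortion theory, in a different way: they compress the features in order
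to bound the bias, whereas here the noise is compressed.

Section~\ref{sec:main} states the main result, Theorem~\ref{th:main}, and its
consequences for the three estimators. The theorem is proved in
Section~\ref{sec:proof}. Section~\ref{sec:illus} works out explicit formulas
and critical penalties. The proofs of the corollaries and of two elementary
propositions are in the appendix.

\section{Limits of trees of size $n/\log d$}\label{sec:main}

\subsection{The profile of a tree}

The space $\S:=[0,1]^{\mathbb N}\times\Y\times\A$ is compact for the metric
$\sum_j2^{-j}|x^j-x'^j|+|y-y'|+|a-a'|$. We denote its coordinates by
$(\X,Y,A)$. Probability measures on $\S$ are compared in the Kantorovich
distance, which metrizes weak convergence and makes them a compact space.

\begin{definition}
The \emph{profile} of a tree $T$ is the triple $(\pi_n(T),\nu(T),\kappa_n(T))$,
where
\[
\pi_n(T):=\frac1n\sum_{i=1}^n\delta_{(\X_i,Y_i,T(\X_i))},\qquad
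\kappa_n(T):=\frac{|T|\log d}{n},
\]
and $\nu(T)$ is the image of $\Q$ under $(\x,y)\mapsto(\x,y,T(\x))$. A sequence
of random profiles \emph{approaches} a set if its distance to the set tends to
$0$ in probability.
\end{definition}

We write $L(\pi):=\int\ell(y,a)\,d\pi$, so that $L_n(T)=L(\pi_n(T))$ and
$L(T)=L(\nu(T))$. Both risks are continuous functions of the profile.

Let $\Pi$ be the set of probability measures on $\S$ under which $(\X,Y)$ has
law $\Q$. Let $\Pi_0\subseteq\Pi$ consist of those under which $A$ and $Y$ are
conditionally independent given $\X$. For $\pi\in\Pi$, put
\[
\pi^\perp(d\x,dy,da):=\Q(d\x,dy)\,\pi(da\mid\x)\in\Pi_0,\qquad
I(\pi):=\KL(\pi\|\pi^\perp),
\]
where $\KL$ is the Kullback--Leibler divergence. Thus $I(\pi)$ is the
conditional mutual information of $Y$ and $A$ given $\X$.

\begin{definition}
The \emph{limit set} is
\[
\K:=\{(\pi,\nu,\kappa)\in\Pi\times\Pi_0\times[0,\infty):\
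\KL(\pi\|\nu)\le\kappa\}.
\]
\end{definition}

\begin{proposition}\label{prop:basic}
The sets $\Pi$, $\Pi_0$ and $\K$ are closed, and $I$ is convex and lower
semicontinuous on $\Pi$. For $\pi\in\Pi$ and $\nu\in\Pi_0$,
\begin{equation}\label{eq:chain}
\KL(\pi\|\nu)=I(\pi)+\KL(\pi^\perp\|\nu).
\end{equation}
\end{proposition}

The first term in \eqref{eq:chain} is the cost of fitting the noise. The second
is the cost of predicting differently on the sample and on new points.

\subsection{Main result}

\begin{theorem}\label{th:main}
Assume \textup{(H1)}.
\begin{enumerate}
\item[(i)] If $T_n$ are random trees with $\kappa_n(T_n)=O_\Pr(1)$, then their
profiles approach $\K$.
\item[(ii)] Assume also \textup{(H2)}. Every point $(\pi,\nu,\kappa)$ of $\K$ is
the limit in probability of the profiles of some random trees $T_n$. In
classification, if $\pi$ is the law of $(\X,Y,Y)$, these trees can be chosen so
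that $L_n(T_n)=0$ almost surely for all large $n$.
\end{enumerate}
\end{theorem}

Random trees may depend on the sample and on auxiliary randomness. To describe
the optimal ones, define
\[
D(\kappa):=\min\{L(\pi):\pi\in\Pi,\ I(\pi)\le\kappa\},\qquad
F(\lambda):=\min_{\pi\in\Pi}\{L(\pi)+\lambda I(\pi)\}.
\]
The minima exist by Proposition~\ref{prop:basic}. The function $D$ is the
distortion-rate function of $Y$ when $\X$ is known to both encoder and decoder
\citep[see][for rate-distortion theory]{Berger71}.

\begin{corollary}[Optimal trees]\label{cor:opt}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item[(a)] Let $T_n$ solve \eqref{eq:con}, with
$k_n\log d/n\to\kappa\in(0,\infty)$. Then $L_n(T_n)\to D(\kappa)$ in
probability. If $D(\kappa)>\inf D$, the profiles of $T_n$ approach
$\{(\pi,\pi^\perp,\kappa):\pi\text{ attains }D(\kappa)\}$.
\item[(b)] Let $T_n$ solve \eqref{eq:pen}, with
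$\alpha_n/\log d\to\lambda\in(0,\infty)$. Then the profiles of $T_n$ approach
$\{(\pi,\pi^\perp,I(\pi)):\pi\text{ attains }F(\lambda)\}$.
\end{enumerate}
\end{corollary}

The test error is therefore $L(\pi^\perp)$: an optimal tree behaves as if it
had been fitted, through an optimal channel $\pi$, to an independent copy of
the response at the test point.

\begin{corollary}[Smallest interpolating tree]\label{cor:small}
Consider classification under \textup{(H1)} and \textup{(H2)}, and let
$H:=-\E\sum_yp_y(\X)\log p_y(\X)$. If $T_n$ solves \eqref{eq:small}, then
\[
\frac{|T_n|\log d}{n}\longrightarrow H
\qquad\text{and}\qquad
L(T_n)\longrightarrow L_{\mathrm{NN}}
\]
in probability. The same limits hold for all random trees with
$L_n(T_n)=o_\Pr(1)$ and $\kappa_n(T_n)\le H+o_\Pr(1)$.

For $\kappa\ge H$, the possible limits in probability of $L(T_n)$, over
interpolating trees with $\kappa_n(T_n)\to\kappa$, are exactly the numbers
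$1-\E\sum_yp_y(\X)q_y(\X)$, where $q(\x)$ is a probability vector depending
measurably on $\x$ such that $-\E\sum_yp_y(\X)\log q_y(\X)\le\kappa$.
\end{corollary}

\begin{remark}\label{rem:design}
Hypothesis (H2) holds if the features have continuous marginals and form a
sequence whose $\beta$-mixing coefficients $\beta(g)$ decay geometrically.
Indeed, take $g=\lceil(\log d)^2\rceil$ and
$J_d=\{s+g,s+2g,\dots\}\cap\{1,\dots,d\}$. By induction on the number of
features, the distance in (H2) is at most $d\beta(g)=o(1/\log d)$. Trees are
invariant under increasing transformations of the features, so this covers
Gaussian designs with correlations $\varrho^{|j-j'|}$, $|\varrho|<1$. Some
condition is needed for (ii), since all the features could be equal.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We use the Donsker--Varadhan formula \citep[Lemma~1.4.3]{Dupuis97}: for
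probability measures $\pi,\nu$ on a compact metric space,
\begin{equation}\label{eq:DV}
\KL(\pi\|\nu)=\sup_{\varphi\text{ continuous}}
\Big\{\int\varphi\,d\pi-\log\int e^\varphi\,d\nu\Big\}.
\end{equation}
We also use the chain rule for $\KL$, its joint convexity, and the fact that
it does not increase under measurable maps.

\subsection{A uniform large deviation bound}

\begin{proposition}\label{prop:count}
Let $1\le k\le N$. On any $N$ points, the trees with at most $k$ leaves and
labels in a given set of size $r$ produce at most $(4erdN/k)^k$ different
vectors of predictions.
\end{proposition}

For $k$ of order $n/\log d$ and $N$ of order $n\log d$, the logarithm of this
bound is $k\log d+o(n)$. The next proposition turns the count into a deviation
bound that keeps this constant. Its proof uses a ghost sample much larger than
the sample, as in \citet{Devroye82}, in the exponential form found in
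\citet{Catoni07}.

\begin{proposition}\label{prop:sanov}
Assume \textup{(H1)}. For $\varphi$ continuous on $\S$ and $\bar\kappa>0$, the
positive part of
\[
\Delta_n(\varphi):=\sup_{T:\ \kappa_n(T)\le\bar\kappa}
\Big\{\int\varphi\,d\pi_n(T)-\log\int e^\varphi\,d\nu(T)-\kappa_n(T)\Big\}
\]
tends to $0$ in probability.
\end{proposition}

\begin{proof}
Since $\varphi$ is uniformly continuous, rounding the labels to a fine enough
finite subset of $\A$ changes $\Delta_n(\varphi)$ by an arbitrarily small
amount. We may thus assume that $\A$ has $r$ elements. Approximating each
threshold from above shows that the suprema below can be restricted to
rational thresholds, so they are measurable.

Put $R=\lceil\log d\rceil$ and $N=Rn$, and extend the sample to $N$ independent
observations $Z_i=(\X_i,Y_i)$. Let $f_T(\x,y)=\exp\varphi(\x,y,T(\x))$ and
$\bar f_T=N^{-1}\sum_{i\le N}f_T(Z_i)$. Given the unordered collection
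$Z_1,\dots,Z_N$, the first $n$ observations are drawn from it without
replacement. The expectation of a convex function of a sum is smaller without
replacement than with replacement \citep[Theorem~4]{Hoeffding63}. Hence, for
each $T$, the conditional expectation of $\prod_{i\le n}f_T(Z_i)$ is at most
$\bar f_T^{\,n}$. Summing over the vectors of predictions, for $k\le N$,
\begin{equation}\label{eq:ghost}
\E\sup_{|T|\le k}\ \bar f_T^{\,-n}\prod_{i\le n}f_T(Z_i)\le(4erdN/k)^k.
\end{equation}
With $c=e^{2\|\varphi\|_\infty}$ we have, for each $T$,
\[
\E[\bar f_T\mid Z_1,\dots,Z_n]
\le\frac{e^{\|\varphi\|_\infty}}R+\int e^\varphi\,d\nu(T)
\le e^{c/R}\int e^\varphi\,d\nu(T).
\]
In \eqref{eq:ghost}, move the conditional expectation given $Z_1,\dots,Z_n$
inside the supremum and apply Jensen's inequality to $t\mapsto t^{-n}$. This
gives
\[
\E\sup_{|T|\le k}\exp\Big(n\int\varphi\,d\pi_n(T)
-n\log\int e^\varphi\,d\nu(T)\Big)\le e^{cn/R}(4erdN/k)^k.
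\]
Let $\varepsilon>0$. We apply Markov's inequality to each
$k\le\bar\kappa n/\log d$. For large $n$ there are at most $n$ such values, and
$k\mapsto k\log(4erN/k)$ is increasing on their range. So, with probability at
least $1-ne^{-n\varepsilon}$,
\[
\Delta_n(\varphi)\le\varepsilon+\frac cR+
\frac{\bar\kappa}{\log d}\log\frac{4erR\log d}{\bar\kappa}.
\]
The last two terms tend to $0$.
\end{proof}

\subsection{Every limit belongs to $\K$}

We prove (i). Fix $\bar\kappa>0$ and a countable dense set of continuous
functions on $\S$. By Proposition~\ref{prop:sanov} and a diagonal argument,
every subsequence of sample sizes has a further subsequence along which, almost
surely, $\limsup\Delta_n(\varphi)\le0$ for all $\varphi$ in this set. Almost
surely, the empirical law of the $(\X_i,Y_i)$ also converges weakly to $\Q$.

Fix an outcome with these properties. Let $(\pi,\nu,\kappa)$ be a cluster
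point, along the subsequence, of profiles with $\kappa_n(T_n)\le\bar\kappa$.
Then $\pi\in\Pi$, and $\nu\in\Pi_0$ because $\Pi_0$ is closed. Moreover
$\int\varphi\,d\pi-\log\int e^\varphi d\nu\le\kappa$ for a dense set of
$\varphi$, so $\KL(\pi\|\nu)\le\kappa$ by \eqref{eq:DV}. Thus all cluster
points lie in $\K$. By compactness, the distance of the profile to $\K$,
multiplied by $\ind{\kappa_n(T_n)\le\bar\kappa}$, tends to $0$ almost surely
along the subsequence. It therefore tends to $0$ in probability along the whole
sequence. Since $\bar\kappa$ is arbitrary, (i) follows.

\subsection{Fitting a block of observations}

The trees in (ii) are assembled from small pieces, each of which handles at
most
\[
B:=\lceil(\log d)^2\rceil
\]
observations. Let $\Y_0$ and $\A_0=\{1,\dots,r\}$ be finite sets. For a law $p$
on $\Y_0\times\A_0$ and a law $q$ on $\A_0$, define
\[
K(p,q):=\sum_{y,a}p(y,a)\log\frac{p(a\mid y)}{q(a)}\ \ge0.
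\]

\begin{proposition}\label{prop:block}
Fix $\Y_0$, $r$, a number $\rho>0$, and index sets $J'=J'_d$ with
$\log\#J'\sim\log d$. There is a sequence $\epsilon_d\to0$ such that the
following holds for all large $d$. Let $q$ be a law on $\A_0$ with
$\min_aq(a)\ge\rho$, and let $\W_1,\dots,\W_b$, $1\le b\le B$, be independent
and uniform on $[0,1]^{J'}$. With probability at least $1-e^{-B}$, for
\emph{every} family $(y_i,a_i)_{i\le b}$ in $\Y_0\times\A_0$, with empirical
law $\hat p$ say, there is a tree $S$ on $[0,1]^{J'}$ such that
\begin{enumerate}
\item the set $\{S=a\}$ has volume $q(a)$ for each $a$;
\item the family $(y_i,S(\W_i))_{i\le b}$ has empirical law $\hat p$;
\item $|S|\le r+(1+\epsilon_d)\,b\,K(\hat p,q)/\log d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first fix the family $(y_i,a_i)$. The tree $S$ will cut off one leaf at a
time. The \emph{composition} of a set of indices is the vector that counts, for
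each $y\in\Y_0$, its indices with $y_i=y$. For $u\in[0,B]^{\Y_0}$ and $\mu>0$,
put
\[
\Psi(u,\mu):=\sum_yu_y\log(u_y/\mu),\qquad 0\log0=0.
\]
This function is jointly convex and positively homogeneous, hence subadditive.

\emph{Probability of one cut.} Consider a set of indices with composition $u$,
an integer vector $0\le v\le u$, and $\theta\in(0,1)$. For a given coordinate
$j$, the indices of this set with $W_i^j\le\theta$ have composition $v$ with
probability
\begin{multline}\label{eq:cut}
\prod_y\binom{u_y}{v_y}\theta^{v_y}(1-\theta)^{u_y-v_y}\\
\ge(B+1)^{-\#\Y_0}
\exp\big(\Psi(u,\mu)-\Psi(v,\theta\mu)-\Psi(u-v,(1-\theta)\mu)\big),
\end{multline}
whatever the value of $\mu>0$. This follows from the standard bound
$\binom uv\ge(u+1)^{-1}u^uv^{-v}(u-v)^{-(u-v)}$ for integers $0\le v\le u$,
applied to each $y$.

\emph{Schedule of the cuts.} Let $w_a$ be the composition of $\{i:a_i=a\}$.
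Put $u_a=w_a+\dots+w_r$ and $\mu_a=q(a)+\dots+q(r)$. For $a<r$ and
$\tau\in[0,1]$, define
\[
\psi_a(\tau):=\tau\Psi(w_a,q(a))
+\Psi\big(u_a-\tau w_a,\ \mu_a-\tau q(a)\big)-\Psi(u_a,\mu_a).
\]
The function $\psi_a$ is convex, nonnegative, and vanishes at $0$, so it is
nondecreasing. The values at $1$ telescope:
\begin{equation}\label{eq:tele}
\sum_{a<r}\psi_a(1)=\sum_{a\le r}\Psi(w_a,q(a))-\Psi(u_1,1)=b\,K(\hat p,q).
\end{equation}
For $B\ge3$ there is a constant $c$, depending only on $\#\Y_0$ and $\rho$,
such that
\begin{align}
|\Psi(u,\mu)-\Psi(u',\mu)|&\le c\log B
\quad\text{if }\|u-u'\|_\infty\le1,\ \rho/B\le\mu\le1,\label{eq:reg1}\\
\psi_a(\tau+1/B)-\psi_a(\tau)&\le c\log B.\label{eq:reg2}
\end{align}
Indeed, $t\log t$ varies by at most $1+\log B$ on any subinterval of $[0,B]$ of
length $1$, which gives \eqref{eq:reg1}. For \eqref{eq:reg2}, note that
$\Psi(w_a,q(a))\le B\log(B/\rho)$ and $\|w_a/B\|_\infty\le1$, and that the
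volume $\mu_a-\tau q(a)$ is at least $\rho$ and moves by at most $1/B$.

Let $m=\lfloor\#J'/(rB)\rfloor$ and
\[
\zeta:=\log m-(3c+2)\log B-\#\Y_0\log(B+1).
\]
Since $\log B=o(\log d)$, we have $\zeta\sim\log d$. For each $a<r$, divide
$[0,1]$ at multiples of $1/B$, from left to right, taking each time the longest
interval on which $\psi_a$ increases by at most $\zeta$. This is possible for
large $d$ by \eqref{eq:reg2}. On each interval but the last, $\psi_a$ increases
by more than $\zeta-c\log B$. By \eqref{eq:tele}, the total number of intervals
is at most
\begin{equation}\label{eq:steps}
r-1+\frac{b\,K(\hat p,q)}{\zeta-c\log B}.
\end{equation}
It is also at most $rB$, so we can reserve for each interval its own group of
$m$ coordinates in $J'$.

\emph{Construction.} We process $a=1,\dots,r-1$ in turn, and the intervals of
each $a$ from left to right. When an interval $[\tau,\tau']$ of $a$ is reached,
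the part of the cube not yet cut off is a box of volume $\mu=\mu_a-\tau q(a)$.
The points in it have composition $u=u_a-\lfloor\tau w_a\rfloor$, where integer
parts are taken coordinatewise. Set
\[
v=\lfloor\tau'w_a\rfloor-\lfloor\tau w_a\rfloor,\qquad
\theta=(\tau'-\tau)\,q(a)/\mu\in(0,1).
\]
We look in the reserved group for a coordinate $j$ such that the points of the
box with $W_i^j\le\theta$ have composition $v$. We cut there and give the new
leaf the label $a$. As $j$ has not been used before, this leaf has volume
$\theta\mu=(\tau'-\tau)q(a)$. The remaining box has the volume and composition
announced for the next step. The box left at the end receives the label $r$.

If all the searches succeed, the leaves with label $a$ have total volume $q(a)$
and total composition $w_a$. This gives properties 1 and 2. Property 3 follows
from \eqref{eq:steps}, with $1+\epsilon_d=\log d/(\zeta-c\log B)$.

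It remains to bound the probability of failure. Apply \eqref{eq:reg1} to each
of the three terms in the exponent of \eqref{eq:cut} to remove the integer
parts. By homogeneity of $\Psi$, this exponent is at least
\[
-\big(\psi_a(\tau')-\psi_a(\tau)\big)-3c\log B\ \ge\ -\zeta-3c\log B.
\]
The earlier steps did not look at the reserved group. Given these steps, its
$m$ coordinates therefore succeed independently, each with probability at least
$B^2/m$ by the choice of $\zeta$. So a search fails with probability at most
$e^{-B^2}$. A union bound over the searches and over all families $(y_i,a_i)$
gives a total probability of failure at most
$(r\,\#\Y_0)^B\,rB\,e^{-B^2}$, which is less than $e^{-B}$ for large $d$.
\end{proof}

\subsection{Every point of $\K$ is a limit}

We prove (ii). Fix $(\pi,\nu,\kappa)\in\K$ and $\varepsilon\in(0,1/2)$. We
construct a random tree $T$ such that, with probability tending to one,
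$\kappa_n(T)\le\kappa+4\varepsilon$, and $\pi_n(T)$ and $\nu(T)$ are within a
constant multiple of $\varepsilon$ of $\pi$ and $\nu$. The constant depends
only on the diameter of $\S$. Then (ii) follows by letting $\varepsilon\to0$
slowly with $n$, and adding redundant splits when $\kappa_n(T)<\kappa$.

\paragraph{Discretization.}
Partition $\Y$ and $\A$ into finitely many Borel sets of diameter at most
$\varepsilon$, using singletons in classification. Choose a representative in
each set. This defines maps $y\mapsto\tilde y\in\Y_0$ and
$a\mapsto\tilde a\in\A_0$; let $r=\#\A_0$. Let $p_\x$ be the law of
$(\tilde Y,\tilde A)$ given $\X=\x$ under $\pi$, and let $q_\x$ be the law of
$\tilde A$ given $\X=\x$ under $\nu$. The divergence between the images of
$\pi$ and $\nu$ under $(\x,y,a)\mapsto(\x,\tilde y,\tilde a)$ is
$\E K(p_\X,q_\X)$. Hence $\E K(p_\X,q_\X)\le\kappa$.

For $s\ge1$, cut each of the first $s$ features into $2^s$ equal intervals.
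The resulting cells are the leaves of a tree. Let $C(\x)$ be the cell
containing $\x$, and put
\[
q_C:=(1-\varepsilon)\,\E[q_\X\mid\X\in C]+\varepsilon/r,
\]
with $q_C$ uniform if $C$ has probability zero. These partitions increase with
$s$ and generate the Borel $\sigma$-field. By martingale convergence and
bounded convergence, as $s\to\infty$,
\[
\E K(p_\X,q_{C(\X)})\to\E K\big(p_\X,(1-\varepsilon)q_\X+\varepsilon/r\big)
\le\kappa-\log(1-\varepsilon)\le\kappa+2\varepsilon.
\]
We can therefore fix $s$ so that the cells have diameter at most $\varepsilon$
and
\begin{gather}
\E K(p_\X,q_{C(\X)})\le\kappa+3\varepsilon,\label{eq:s1}\\
\E\sum_y\big|\Pr(\tilde Y=y\mid\X)-\Pr(\tilde Y=y\mid C(\X))\big|
\le\varepsilon.\label{eq:s2}
\end{gather}
The map $\Gamma(\x,y,a)=(C(\x),\tilde y,\tilde a)$ takes finitely many values,
and its fibers have diameter at most $3\varepsilon$. The Kantorovich distance
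between two laws $\pi'$ and $\pi''$ on $\S$ is thus at most
$3\varepsilon+\mathrm{diam}(\S)\,\|\Gamma\pi'-\Gamma\pi''\|_1$, where
$\Gamma\pi'$ denotes the image law. It is enough to compare image laws.

\paragraph{Construction of the tree.}
Let $J=J_d$ be given by (H2) for this $s$, and let $\gamma_d=o(1/\log d)$ be the
distance appearing there. Use a maximal coupling, conditionally on
$(X_i^j)_{j\le s}$, to draw from each $\X_i$ a vector $\X_i'=(X_i'^j)_{j\in J}$
with the following properties. Its coordinates are independent of each other
and of $(X_i^j)_{j\le s}$, they have the same marginal laws as the $X^j$, and
$\X_i'=(X_i^j)_{j\in J}$ with probability at least $1-\gamma_d$. Independently
of this coupling, draw $A_i$ from $\pi(\cdot\mid\X_i,Y_i)$. Given all the
$\X_i$ and $\X'_i$, the pairs $(\tilde Y_i,\tilde A_i)$ are then independent,
with laws $p_{\X_i}$.

Pick $j_0\in J$ and put $J'=J\setminus\{j_0\}$. In each cell, sort the
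observations by $X_i'^{j_0}$, and split along the feature $j_0$ into
\emph{blocks} of $B$ consecutive observations. The last block of a cell may be
smaller, and an empty cell counts as one block. By (H1), the number of blocks
is at most
\[
N_n:=n/B+2^{s^2}=o(n/\log d).
\]

Let $\Phi_j$ be the distribution function of $X^j$, and let
$\W_i=(\Phi_j(X_i'^j))_{j\in J'}$. These vectors are independent and uniform,
and they are independent of the blocks. As $\Phi_j$ is continuous, a test
$\Phi_j(x^j)\le\theta$ is an ordinary split. In each nonempty block of a cell
$C$ we apply Proposition~\ref{prop:block}, with $q=q_C$, $\rho=\varepsilon/r$
and the family $(\tilde Y_i,\tilde A_i)$. This is legitimate although the family
may depend on the $\W_i$, since the proposition holds for all families at once.
If it provides a tree $S$, we graft $S$ on the block and put
$\hat A_i=S(\W_i)$. If it fails, or if the block is empty, we graft any tree
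with $r$ leaves that has property 1, and put $\hat A_i=\tilde A_i$. Call the
resulting tree $T'$.

We have $T'(\X_i)=\hat A_i$ unless $i$ lies in a failed block or
$\X'_i\ne(X_i^j)_{j\in J}$. The number $E_n$ of such indices satisfies
\[
\E E_n\le n(e^{-B}+\gamma_d)=o(n/\log d).
\]
For each of them, two more splits along $j_0$ isolate $\X_i$ from the other
observations in a thin slab of its leaf, to which we give the label $\hat A_i$.
Since $X^{j_0}$ has no atoms, this is almost surely possible with slabs of total
probability at most $\varepsilon$. The final tree $T$ satisfies
$T(\X_i)=\hat A_i$ for all $i$.

\paragraph{Size.}
For a nonempty block $G$, let $n_G$ be its number of observations, $C_G$ its
cell, $\hat p_G$ the empirical law of its pairs $(\tilde Y_i,\tilde A_i)$, and
$\bar p_G$ the average of its laws $p_{\X_i}$. By property 3,
\[
|T|\le rN_n+2E_n+\frac{1+\epsilon_d}{\log d}\sum_Gn_GK(\hat p_G,q_{C_G}).
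\]
Given all the $\X_i$ and $\X'_i$, the expectation of $\|\hat p_G-\bar p_G\|_1$
is at most $(r\,\#\Y_0/n_G)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\E\,\frac1n\sum_Gn_G\|\hat p_G-\bar p_G\|_1
\le(r\,\#\Y_0\,N_n/n)^{1/2}\longrightarrow0.
\]
Each of the finitely many functions $K(\cdot,q_C)$ is uniformly continuous. It
is also convex, because conditional entropy is concave in the joint law.
Therefore
\begin{align*}
\frac1n\sum_Gn_GK(\hat p_G,q_{C_G})
&=\frac1n\sum_Gn_GK(\bar p_G,q_{C_G})+o_\Pr(1)\\
&\le\frac1n\sum_{i=1}^nK(p_{\X_i},q_{C(\X_i)})+o_\Pr(1).
\end{align*}
The law of large numbers and \eqref{eq:s1} give
$\kappa_n(T)\le\kappa+3\varepsilon+o_\Pr(1)$.

\paragraph{Law on the sample.}
By property 2, the triples $(C(\X_i),\tilde Y_i,T(\X_i))$ have the same
empirical law as the triples $(C(\X_i),\tilde Y_i,\tilde A_i)$. The latter are
independent with law $\Gamma\pi$. Hence $\|\Gamma\pi_n(T)-\Gamma\pi\|_1\to0$ in
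probability. In classification, if $\pi$ is the law of $(\X,Y,Y)$, then
$\tilde A_i=\tilde Y_i=Y_i$ for all $i$. The equality of the empirical laws then
forces $T(\X_i)=Y_i$ for all $i$, so $T$ interpolates.

\paragraph{Law on new data.}
Fix $T$ and $T'$, draw a new $\X$, and couple it with a vector $\X'$ as above.
Except with probability $\gamma_d+\varepsilon$, the value $T(\X)$ equals the
value of $T'$ at the features $((X^j)_{j\le s},\X')$. By property 1, this last
value has law $q_{C(\X)}$ given $(X^j)_{j\le s}$ and $X'^{j_0}$. Also, $q_C$ is
within $2\varepsilon$ in $\ell^1$ of the law of $\tilde A$ given $\X\in C$ under
$\nu$. So the laws of $(C(\X),\tilde A)$ under $\nu(T)$ and under $\nu$ differ
by at most $2\gamma_d+4\varepsilon$ in $\ell^1$.

For any $\nu'\in\Pi_0$, conditional independence and \eqref{eq:s2} show that
$\Gamma\nu'$ is within $\varepsilon$ in $\ell^1$ of the law
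\[
(C,y,a)\longmapsto\Pr(\tilde Y=y\mid\X\in C)\;\nu'(\X\in C,\ \tilde A=a).
\]
Applying this to $\nu(T)$ and to $\nu$ gives
$\|\Gamma\nu(T)-\Gamma\nu\|_1\le2\gamma_d+6\varepsilon$. The proof of
Theorem~\ref{th:main} is complete.

\section{Illustrations}\label{sec:illus}

All limits in this section are in probability. We write $L^*$ for the infimum
of the risk over measurable predictors, and call $T_n$ consistent if
$L(T_n)\to L^*$.

\subsection{Binary classification}

Let $\Y=\A=\{0,1\}$ and $\eta_*=\min(p_0(\X),p_1(\X))$, so that
$L^*=\E\eta_*$. Let $h$ be the binary entropy function. The whole
regularization path is explicit.

\begin{corollary}\label{cor:binary}
Assume \textup{(H1)} and \textup{(H2)}. Let $T_n$ solve \eqref{eq:pen} with
$\alpha_n/\log d\to\lambda\in(0,\infty)$, and put
$\delta=1/(1+e^{1/\lambda})$. Then
\begin{gather*}
L_n(T_n)\to\E\min(\eta_*,\delta),\qquad
\frac{|T_n|\log d}{n}\to\E\big(h(\eta_*)-h(\delta)\big)_+,\\
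L(T_n)\to L^*+\frac{\E\big[(\eta_*-\delta)_+(1-2\eta_*)\big]}{1-2\delta}.
\end{gather*}
\end{corollary}

The tree overfits exactly where the noise level exceeds $\delta$. As
$\lambda\to0$, we recover the limits of Corollary~\ref{cor:small}. The formula
also identifies the penalties that work for every distribution.

\begin{corollary}\label{cor:univ}
Assume \textup{(H1)} and $0<\alpha_n=o(n)$. In binary classification, the
penalized optimal tree is consistent for every $\Q$ if and only if
$\alpha_n/\log d\to\infty$. This condition is sufficient for every continuous
loss.
\end{corollary}

In particular, no factor $\log n$ is needed in the penalty.

\begin{example}
Suppose that the labels of an arbitrary measurable classifier are flipped
independently with probability $p\in(0,1/2)$, and assume (H1) and (H2). The
penalized tree is consistent for $\lambda\ge1/\log((1-p)/p)$, and inconsistent
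for smaller $\lambda$. The smallest interpolating tree has
$(h(p)+o_\Pr(1))\,n/\log d$ leaves and limiting error $2p(1-p)$.

By Corollary~\ref{cor:small} and Jensen's inequality, the limiting errors of
interpolating trees with $\kappa n/\log d$ leaves form the interval
\[
\big\{p+(1-2p)u:\ u\in(0,1),\ -p\log u-(1-p)\log(1-u)\le\kappa\big\}.
\]
For every $\kappa>h(p)$, this interval contains $2p(1-p)$ in its interior and
stays away from $p$. So some interpolating trees that are one percent larger
than the smallest one are strictly more accurate, which agrees with the
experiments of \citet{Murphy94}. However, no interpolating tree with
$O(n/\log d)$ leaves is consistent.
\end{example}

\subsection{Regression}

Let $\Y=\A=[-M,M]$, with the squared loss. Put $g^*(\x)=\E[Y\mid\X=\x]$,
$\xi=Y-g^*(\X)$ and $\sigma^2=\E\xi^2=L^*$. Let $\bar\sigma^2$ be the
sub-Gaussian constant of the noise, that is, the smallest number such that,
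almost surely,
\[
\log\E[e^{t\xi}\mid\X]\le\bar\sigma^2t^2/2\qquad\text{for all }t\in\mathbb R.
\]

\begin{corollary}\label{cor:reg}
Assume \textup{(H1)} and \textup{(H2)}. In case \textup{(a)} of
Corollary~\ref{cor:opt} with $D(\kappa)>0$, and in case \textup{(b)},
\[
L_n(T_n)+L(T_n)\longrightarrow2\sigma^2.
\]
In case \textup{(a)} we thus have $L(T_n)\to2\sigma^2-D(\kappa)$. In case
\textup{(b)}, the tree is consistent if $\lambda>2\bar\sigma^2$. If
$\lambda<2\bar\sigma^2$, then $F(\lambda)<\sigma^2$ and
$L(T_n)\ge2\sigma^2-F(\lambda)-o_\Pr(1)$, so the tree is inconsistent.
\end{corollary}

The minimal penalty per leaf, in the sense of \citet{Birge07}, is therefore
$2\bar\sigma^2\log d$. It is the analogue of the penalty $2\sigma^2\log d$ of
\citet{Foster94} for Gaussian linear models. It depends on the whole law of the
noise, and $\bar\sigma^2$ may be much larger than $\sigma^2$.

\section{Conclusion and perspectives}

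Theorem~\ref{th:main} lists all the possible behaviors of trees with
$O(n/\log d)$ leaves, on and off the sample. The size, the training error and
the test error of optimal trees follow by solving a rate-distortion problem.
For the smallest interpolating tree, the outcome is the risk of the nearest
neighbor rule.

Our results are asymptotic, and they do not replace the finite-sample bounds of
\citet{Xu26}. The error terms in the proofs include $\log\log d/\log d$, so
convergence may be slow. We have not determined the exact limits for fixed $d$,
for binary features, or for unbounded responses. Part (i) of the theorem
applies to greedy trees of the same size, but it does not say which point of
$\K$ they reach.

\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:basic}}

The set $\Pi$ is clearly closed. A law $\nu\in\Pi$ belongs to $\Pi_0$ if and
only if
\[
\int f_1(\x)f_2(a)\big(f_3(y)-\bar f_3(\x)\big)\,d\nu=0
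\]
for all continuous $f_1,f_2,f_3$, where $\bar f_3(\x)=\E[f_3(Y)\mid\X=\x]$. The
function $\bar f_3$ is an $L^1(\Q)$ limit of continuous functions, and all the
elements of $\Pi$ have the same $\X$-marginal. So these identities pass to weak
limits, and $\Pi_0$ is closed. By \eqref{eq:DV}, $\KL$ is jointly lower
semicontinuous, so $\K$ is closed.

To prove \eqref{eq:chain}, apply the chain rule, conditioning on $(\X,A)$. The
laws $\pi$ and $\pi^\perp$ have the same $(\X,A)$-marginal. Under both
$\pi^\perp$ and $\nu$, the law of $Y$ given $(\X,A)$ is $\Q(\cdot\mid\X)$. Hence
the marginal term equals $\KL(\pi^\perp\|\nu)$ and the conditional term equals
$I(\pi)$. It follows that $I(\pi)=\min_{\nu\in\Pi_0}\KL(\pi\|\nu)$. As $\Pi_0$
is compact and convex, $I$ is lower semicontinuous and convex. \qed

\subsection*{Proof of Proposition~\ref{prop:count}}

Remove the splits that send all their points to the same side. This does not
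change the predictions, and leaves a tree with $j\le k$ leaves, all nonempty.
The predictions are determined by the shape of this tree, the feature used at
each node, the labels of the leaves, and the numbers of points in the leaves
from left to right. Indeed, these numbers tell how many points go left at each
node, and those points are the ones with the smallest values of the feature.
The number of vectors is therefore at most
\[
\sum_{j\le k}4^{j-1}d^{j-1}r^j\binom{N-1}{j-1}
\le(4rd)^k\sum_{j\le k}\binom Nj\le(4rd)^k(eN/k)^k.
\]
\qed

\subsection*{Proofs of Corollaries~\ref{cor:opt} and~\ref{cor:small}}

The set $\K$ is closed, and profiles with bounded third component form a
relatively compact set. Theorem~\ref{th:main}(i) thus has the following
consequence. Suppose that $\kappa_n(T_n)=O_\Pr(1)$ and that finitely many
continuous functions of the profile are at most $o_\Pr(1)$. Then the profiles
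approach the part of $\K$ where these functions are nonpositive.

\emph{Constrained tree.} Let $\pi$ attain $D(\kappa)$, and let
$\pi_t=(1-t)\pi+t\pi^\perp$ for $t\in(0,1)$. By convexity,
$(\pi_t,\pi_t^\perp,(1-t)\kappa)\in\K$. The trees given by
Theorem~\ref{th:main}(ii) for this point have at most $k_n$ leaves with
probability tending to one. Letting $t\to0$, we get
$L_n(T_n)\le D(\kappa)+o_\Pr(1)$. By \eqref{eq:chain}, the profiles approach
the set of $(\pi,\nu,\kappa')\in\K$ with
\[
L(\pi)\le D(\kappa),\qquad I(\pi)+\KL(\pi^\perp\|\nu)\le\kappa'\le\kappa.
\]
Any such $\pi$ attains $D(\kappa)$. The function $D$ is convex and
nonincreasing. If $D(\kappa)>\inf D$, it is therefore strictly decreasing on
$[0,\kappa]$. This forces $I(\pi)=\kappa$, hence $\nu=\pi^\perp$ and
$\kappa'=\kappa$.

\emph{Penalized tree.} Comparison with a single leaf shows that
$\kappa_n(T_n)=O(1)$. Comparison with the trees given by
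Theorem~\ref{th:main}(ii) for $(\pi,\pi^\perp,I(\pi))$, where $\pi$ attains
$F(\lambda)$, shows that
$L_n(T_n)+\lambda\kappa_n(T_n)\le F(\lambda)+o_\Pr(1)$. The profiles thus
approach the set of $(\pi,\nu,\kappa)\in\K$ with
\[
L(\pi)+\lambda I(\pi)+\lambda\KL(\pi^\perp\|\nu)
\le L(\pi)+\lambda\kappa\le F(\lambda).
\]
By the definition of $F$, such a $\pi$ is optimal, $\nu=\pi^\perp$ and
$\kappa=I(\pi)$.

\emph{Interpolating trees.} The only $\pi\in\Pi$ with $L(\pi)=0$ is the law
$\pi_*$ of $(\X,Y,Y)$. It satisfies $I(\pi_*)=H$ and
$L(\pi_*^\perp)=L_{\mathrm{NN}}$. By \eqref{eq:chain}, the only point of $\K$
with $L(\pi)=0$ and $\kappa\le H$ is $(\pi_*,\pi_*^\perp,H)$. This proves the
claim for all trees with $L_n(T_n)=o_\Pr(1)$ and
$\kappa_n(T_n)\le H+o_\Pr(1)$. By Theorem~\ref{th:main}(ii), the smallest
interpolating trees are among them. Finally, if $\nu\in\Pi_0$ and
$q_y(\x)=\nu(A=y\mid\X=\x)$, then
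\[
\KL(\pi_*\|\nu)=-\E\sum_yp_y(\X)\log q_y(\X),\qquad
L(\nu)=1-\E\sum_yp_y(\X)q_y(\X).
\]
The last assertion of Corollary~\ref{cor:small} now follows from the two parts
of Theorem~\ref{th:main}. \qed

\subsection*{Proof of Corollary~\ref{cor:binary}}

The problem $F(\lambda)$ can be solved separately for each value of $\X$, so we
argue conditionally on $\X$. Let $\eta=p_1(\X)$, let $z$ be the probability
that $A\ne Y$, and let $I$ be the mutual information of $Y$ and $A$. We have
$I\ge0$. By Fano's inequality, $I\ge h(\eta_*)-h(z)$, with equality if and only
if $\ind{A\ne Y}$ is independent of $A$. So $z+\lambda I$ is at least
$z+\lambda(h(\eta_*)-h(z))_+$. This lower bound has the unique minimizer
$z=\min(\eta_*,\delta)$.

If $\eta_*\le\delta$, the bound is attained by the Bayes label. Every optimal
channel then has $I=0$, so its error under $\pi^\perp$ is $z=\eta_*$. If
$\eta_*>\delta$, the bound is attained exactly when $Y$ is obtained from $A$ by
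an independent flip of probability $\delta$. This means that $A=1$ has
probability $q=(\eta-\delta)/(1-2\delta)$. The error under $\pi^\perp$ is then
\[
\eta(1-q)+(1-\eta)q=\eta_*+\frac{(\eta_*-\delta)(1-2\eta_*)}{1-2\delta}.
\]
We integrate over $\X$ and apply Corollary~\ref{cor:opt}(b). \qed

\subsection*{Proof of Corollary~\ref{cor:univ}}

Suppose that $\alpha_n/\log d\to\infty$. A fixed tree $T_0$ is admissible for
large $n$, and
\[
L_n(T_n)+\frac{\alpha_n}{\log d}\,\kappa_n(T_n)
\le L_n(T_0)+\frac{\alpha_n|T_0|}n=L(T_0)+o_\Pr(1).
\]
Hence $\kappa_n(T_n)\to0$. Points of $\K$ with $\kappa=0$ have $\pi=\nu$, so
Theorem~\ref{th:main}(i) gives $L(T_n)=L_n(T_n)+o_\Pr(1)\le L(T_0)+o_\Pr(1)$.
Every measurable predictor is a limit in probability of fixed trees. As $\ell$
is continuous and bounded, $L(T_0)$ can be made arbitrarily close to $L^*$.

Conversely, suppose that $\alpha_n/\log d\to\lambda<\infty$ along a
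subsequence, to which we restrict attention. Take independent uniform features
and an independent Bernoulli label with mean $\eta\in(\delta,1/2)$, where
$\delta=0$ if $\lambda=0$. If $\lambda>0$, Corollary~\ref{cor:binary} shows that
$T_n$ is inconsistent. If $\lambda=0$, let $k_n^*$ be the size of a smallest
interpolating tree. Comparison with that tree gives $|T_n|\le k_n^*$ and
$L_n(T_n)\le\alpha_nk_n^*/n=o_\Pr(1)$. By Corollary~\ref{cor:small},
$L(T_n)\to2\eta(1-\eta)>\eta$. \qed

\subsection*{Proof of Corollary~\ref{cor:reg}}

Quantizing $Y$ shows that $\inf D=0$, so Corollary~\ref{cor:opt} describes the
profiles in both cases. Let $\pi$ attain $D(\kappa)$ or $F(\lambda)$, and take
expectations under $\pi$. Replacing $A$ by $\E[Y\mid\X,A]$ does not increase
$I$, and it strictly decreases $L$ unless the two variables coincide. So
$A=\E[Y\mid\X,A]$. With $U=A-g^*(\X)=\E[\xi\mid\X,A]$, we obtain
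\begin{equation}\label{eq:pyth}
L(\pi)=\sigma^2-\E U^2,\qquad L(\pi^\perp)=\sigma^2+\E U^2.
\end{equation}
This proves that $L_n(T_n)+L(T_n)\to2\sigma^2$.

Let $\lambda>2\bar\sigma^2$ and let $\pi$ attain $F(\lambda)$. Apply
\eqref{eq:DV} to the laws of $Y$ given $(\X,A)$ and given $\X$, with the test
function $y\mapsto t(y-g^*(\X))$ and $t=2U/\lambda$. After integration, this
gives $\lambda I(\pi)\ge(2-2\bar\sigma^2/\lambda)\E U^2$. Hence
\[
F(\lambda)\ge\sigma^2+(1-2\bar\sigma^2/\lambda)\,\E U^2.
\]
The choice $A=g^*(\X)$ shows that $F(\lambda)\le\sigma^2$. So $U=0$, and $T_n$
is consistent by \eqref{eq:pyth}.

Let $\lambda<2\bar\sigma^2$. There are a rational $t$ and an event $E$, which
depends only on $\X$ and has positive probability, on which
$\E[e^{t\xi}\mid\X]>e^{\lambda t^2/4}$. For a kernel $q(da\mid\x)$, define
$\pi\in\Pi$ by $\pi(da\mid\x,y)\propto e^{-(y-a)^2/\lambda}q(da\mid\x)$, and let
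$\nu=\Q(d\x,dy)\,q(da\mid\x)$. By \eqref{eq:chain},
\[
F(\lambda)\le L(\pi)+\lambda\KL(\pi\|\nu)
=-\lambda\,\E\log\int e^{-(Y-a)^2/\lambda}\,q(da\mid\X).
\]
Off $E$, let $q$ be the point mass at $g^*(\x)$. On $E$, move a mass
$\varepsilon$ from $g^*(\x)$ to the point of $[-M,M]$ nearest to
$g^*(\x)+\lambda t/2$. This projection can only decrease the loss, so
\[
F(\lambda)\le\sigma^2-\lambda\,\E\Big[\ind{E}
\log\big(1-\varepsilon+\varepsilon e^{t\xi-\lambda t^2/4}\big)\Big].
\]
The expectation vanishes at $\varepsilon=0$ and has a positive derivative
there. Hence $F(\lambda)<\sigma^2$. Every optimal $\pi$ has
$L(\pi)\le F(\lambda)$, so $L(\pi^\perp)\ge2\sigma^2-F(\lambda)$ by
\eqref{eq:pyth}. \qed

\end{document}
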